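\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\A}{\mathbf A}
\newcommand{\E}{\mathbf E}
\newcommand{\J}{\mathbf J}
\newcommand{\h}{\mathbf h}
\newcommand{\df}{\mathrm{df}}
\newcommand{\hm}{\mathrm{hom}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[A short proof for 2d Maxwell-Dirac]{A short proof of global
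well-posedness for the Maxwell-Dirac system in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41; 35L70}

\begin{document}

\begin{abstract}
D'Ancona and Selberg proved that the 2d Maxwell-Dirac system in Lorenz
gauge is globally well-posed for large data in the charge class. We give
a short, self-contained proof of this theorem, for the same data and with
uniqueness in a larger class. The Dirac current is causal, so the
potential it generates acts on the spinor as a nonnegative matrix. The
current is also conserved, and we deduce that the influence of the past
on the future is bounded in terms of the charge. The local theory needs
just one further ingredient, a null form estimate for free waves which
follows from Schur's test. We also find that the norm of the
electromagnetic field grows at most like $\abs{t}^{1/2}$.
\end{abstract}

\maketitle
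\tableofcontents

\section{Introduction}\label{Intro}

The Maxwell-Dirac system (MD) couples a spinor
$\psi\colon\R^{1+2}\to\C^2$ to a real potential $A_\mu$, $\mu=0,1,2$.
In the Lorenz gauge $\partial^\mu A_\mu=0$ it takes the form
\begin{equation}\label{MD}
  (-i\al^\mu\partial_\mu+M\be)\psi=A_\mu\al^\mu\psi,
  \qquad
  \square A_\mu=-J_\mu,
  \qquad
  J^\mu=\ip{\al^\mu\psi}{\psi}.
\end{equation}
Our conventions are those of \cite{DS}. The metric is
$\mathrm{diag}(-1,1,1)$, so that $\square=-\partial_t^2+\Delta$, and
$M\in\R$. The matrix $\al^0$ is the identity, while $\al^1,\al^2,\be$ are
the Pauli matrices $\boldsymbol\sigma^1,\boldsymbol\sigma^2,
\boldsymbol\sigma^3$. We put $\al=(\al^1,\al^2)$, $\A=(A_1,A_2)$,
$\rho=J^0=\abs{\psi}^2$ and $\J=(J^1,J^2)$. The electric and magnetic
fields are
\[
  \E=\nabla A_0-\partial_t\A,
  \qquad
  B=\curl\A=\partial_1A_2-\partial_2A_1 .
\]

Since the energy of MD is indefinite, the large data theory rests on the
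conserved charge $\norm{\psi(t)}_{L^2}^2$. Global existence in 1d goes
back to Chadam \cite{Ch}. In 2d, Gr\"unrock and Pecher \cite{GP} treated
the Dirac-Klein-Gordon system, and D'Ancona and Selberg \cite{DS} then
proved global well-posedness of MD for $\psi(0)\in L^2$. Their proof is
the only one we know of. Its local part combines the null structure found
in \cite{DFS} with the bilinear restriction estimates of \cite{S1}, in a
long case analysis of frequencies, modulations and angles. Its global
part adapts the scheme of Colliander, Holmer and Tzirakis \cite{CHT} to a
norm which depends on the time step and grows with a logarithmic loss.

Our aim is to prove the same theorem without these tools. We start from
the identity $J^1+iJ^2=2\overline{\psi_1}\psi_2$, which shows that the
current is causal:
\begin{equation}\label{Causal}
  \abs{\J}\le\rho .
\end{equation}
The forward fundamental solution of $\partial_t^2-\Delta$,
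\[
  K(t,x)=\frac{\mathbf 1_{\abs{x}<t}}{2\pi\sqrt{t^2-\abs{x}^2}},
\]
is nonnegative. Hence the potential generated by $\psi$ enters the Dirac
equation through a \emph{nonnegative} matrix $K*(\rho-\J\cdot\al)$. By
Cauchy-Schwarz, the quadrilinear estimate for the cubic term then reduces
to a bound for the interaction of two currents,
\[
  \int_{I\times\R^2}\int_{I'\times\R^2}K(Y-Y')
  \bigl[\rho(Y)\rho'(Y')-\J(Y)\cdot\J'(Y')\bigr]\,dY'\,dY ,
\]
in which the integrand is nonnegative. We bound this by
$C(\abs{I}\abs{I'})^{1/2}$ times the product of the charges in two cases.
\begin{enumerate}
\item The time intervals $I$ and $I'$ do not overlap, and the currents
are conserved. This takes one integration by parts.
\item The intervals coincide, and the currents come from free waves. This
follows from Plancherel's theorem and Schur's test.
\end{enumerate}
Together, the two cases give local well-posedness. The first one applies
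directly to solutions of MD. It shows that the potential generated during
$[0,T]$ has size $O((T\delta)^{1/2})$ on $[T,T+\delta]$, with a constant
depending only on the charge, and global existence follows at once.

Several of the ideas we use are known. Norms modelled on the local
conservation of charge were used by Selberg \cite{S2} to simplify the 1d
theory. In 3d, Cho and Lee \cite{CL} use the positivity of the above
interaction to rule out linear scattering, and Dong and Zhao \cite{DZ}
estimate the form $\rho\rho'-\J\cdot\J'$ by means of the continuity
equation in their work on the cubic Dirac equation. Our potentials are
controlled by smooth weights in the sense of Kato \cite{Ka}, and our
solutions by the quadratic variation, as in \cite{KT,HHK}. The pairing of
a plane wave decomposition with the flux through null planes comes from
Tataru's null frame spaces \cite{Ta}. Case (2) follows the method of
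Klainerman and Machedon \cite{KM}, with Lorentz invariance used as in
Foschi \cite{Fo}. The derivation of higher regularity from translation
invariance is in the spirit of Ebin and Marsden \cite{EM}. No result from
these papers is needed below.

\emph{Some notation.} We write $\norm{\cdot}$ for the norm of
$L^2(\R^2)$, $D=-i\nabla$, and $v^\perp=(-v_2,v_1)$. The inner product
$\ip{\cdot}{\cdot}$ of $\C^2$ is linear in the first slot. Scalars are
identified with multiples of the identity matrix, and Hermitian matrices
are ordered as quadratic forms. The letters $I,I'$ stand for compact time
intervals, and $S_I=I\times\R^2$. We say that $I'$ \emph{precedes} $I$ if
$\max I'\le\min I$. We set
\[
  L=i\partial_t-\al\cdot D,\qquad U(t)=e^{-it\al\cdot D},
\]
and call $U(t)f$, with $f\in L^2$, a \emph{free wave}. Constants implied
by $\lesssim$ are absolute. Maps between normed spaces are differentiated
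over $\R$.

\section{Main results}\label{Main}

\subsection{The initial value problem}
Let $\cH$ be the space of real (scalar or vector valued)
$f\in H^{-1/2}(\R^2)$ for which
\[
  \norm{f}_{\cH}
  =\norm{\abs{\xi}^{-1/2}\widehat f\,}_{L^2(\abs{\xi}\ge1)}
  +\sum_{k\le0}\norm{\widehat f\,}_{L^2(2^{k-1}\le\abs{\xi}<2^k)}
\]
is finite. This is $H^{-1/2}$ at high frequency and $\dot B^0_{2,1}$ at
low frequency, and $\norm{f}_{\cH}\lesssim\norm{f}_{\dot H^{-1/2}}$. The
data space of \cite{DS} is the Banach space
\[
  \cD=\bigl\{d=(\psi_0,\E_0^{\df},B_0)\in L^2\times\cH\times\cH :
  \nabla\cdot\E_0^{\df}=0\bigr\}.
\]
The superscript $\df$ indicates the divergence-free part of a vector
field. The rest of the electric field is fixed by Gauss's law:
$\E_0=\E_0^{\df}+\nabla\Delta^{-1}\abs{\psi_0}^2$. As in \cite{DS}, the
potential is given the data
\begin{equation}\label{Adata}
  A_0(0)=\partial_tA_0(0)=0,\qquad
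  \A(0)=\mathbf a:=\nabla^\perp\Delta^{-1}B_0,\qquad
  \partial_t\A(0)=-\E_0 .
\end{equation}
If $A^{\hm}$ denotes the solution of $\square A^{\hm}=0$ with these data,
then $A_0^{\hm}=0$ and
\begin{equation}\label{Aformula}
  A_\mu(t)=A_\mu^{\hm}(t)
  +\int_0^t\frac{\sin((t-s)\abs{D})}{\abs{D}}J_\mu(s)\,ds .
\end{equation}
By a solution of MD we mean a distributional solution $\psi$ of the Dirac
equation in \eqref{MD}, with $\psi(0)=\psi_0$ and $A$ given by
\eqref{Aformula}.

For $\psi\in C(I;L^2)$ define
\[
  W_I[\psi]=K*\bigl(\mathbf 1_{S_I}(\rho-\J\cdot\al)\bigr).
\]
This matrix is nonnegative by \eqref{Causal}. It is integrable on every
time slab, since $\norm{K(t)}_{L^1}=t$ for $t>0$. On $[0,T]$, MD becomes
\begin{equation}\label{Reduced}
  L\psi=\bigl(V^{\hm}+W_{[0,T]}[\psi]\bigr)\psi,
  \qquad
  V^{\hm}=M\be-\A^{\hm}\cdot\al .
\end{equation}

\subsection{Local well-posedness}
For $\psi\in C(I;L^2)$ put $u(t)=U(-t)\psi(t)$ and
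\begin{align*}
  \Var_I(\psi)^2&=\sup_{t_0<\dots<t_n\text{ in }I}\
  \sum_{l=1}^n\norm{u(t_l)-u(t_{l-1})}^2,\\
  N_I(\psi)^2&=\sup_{\omega,\varphi}\int_{S_I}
  \varphi(t-x\cdot\omega)\,(\rho-\omega\cdot\J)\,dx\,dt ,
\end{align*}
where $\omega\in\mathbb S^1$, $\varphi\ge0$ and $\int_\R\varphi\le1$.
Thus $N_I$ measures the flux of charge through null planes. It is a
seminorm, because $1-\omega\cdot\al\ge0$. Our solution space $X(I)$
consists of the $\psi\in C(I;L^2)$ with
\[
  \norm{\psi}_{X(I)}=\sup_{t\in I}\norm{\psi(t)}+\Var_I(\psi)+N_I(\psi)
  <\infty .
\]

A \emph{weight} is a measurable function $W$ on $S_I$ whose values are
nonnegative Hermitian $2\times2$ matrices. For a weight $W$, and for a
measurable Hermitian $V$, we set
\[
  [W]_I=\sup_{\norm{\chi}_{X(I)}\le1}\int_{S_I}\ip{W\chi}{\chi},
  \qquad
  \norm{V}_{\cP(I)}=\inf\bigl\{[W]_I:-W\le V\le W\bigr\}.
\]
The $V$ for which this is finite form a normed space $\cP(I)$. We shall
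see that $V\psi$ is locally integrable if $V\in\cP(I)$ and
$\psi\in X(I)$.

We say that $\psi\in C(I;L^2)$ has \emph{conserved current} if
\begin{equation}\label{Conserved}
  \Bigl[\int\Phi\rho\,dx\Bigr]_{t_1}^{t_2}
  =\int_{t_1}^{t_2}\!\!\int(\rho\,\partial_t\Phi+\J\cdot\nabla\Phi)
  \,dx\,dt
\end{equation}
for all $t_1<t_2$ in $I$ and all bounded Lipschitz functions $\Phi$ on
$S_I$. Its \emph{charge} $Q=\norm{\psi(t)}^2$ is then constant.

We formulate the local result with a general external potential.

\begin{theorem}\label{LWP}
There is an absolute constant $\varepsilon>0$ with the following
property. Let $I=[a,b]$, $f\in L^2$ and $V\in\cP(I)$ satisfy
\begin{equation}\label{Small}
  \norm{V}_{\cP(I)}+\abs{I}\norm{f}^2<\varepsilon .
\end{equation}
Then the problem
\begin{equation}\label{Local}
  L\psi=(V+W_I[\psi])\psi,\qquad\psi(a)=f,
\end{equation}
has exactly one solution with
$\abs{I}\norm{\psi}_{X(I)}^2\le16\varepsilon$. This solution is the limit
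of the Picard iterates and has conserved current, and the map
$(f,V)\mapsto\psi\in X(I)$ is $C^\infty$.
\end{theorem}

\subsection{Growth estimates for the potential and the field}
The potentials in \eqref{Reduced} are estimated as follows.

\begin{theorem}\label{Pot}
Let $I,I'\subset\R$ be compact intervals.

\emph{(i)} If $\abs{I}\le1$, then $d\mapsto V^{\hm}$ is a continuous
polynomial map $\cD\to\cP(I)$, and
\begin{equation}\label{Trilinear}
  \norm{V^{\hm}}_{\cP(I)}\lesssim\abs{I}^{1/2}
  \bigl(\abs{M}+\norm{\psi_0}^2+\norm{(\E_0^{\df},B_0)}_{\cH}\bigr).
\end{equation}

\emph{(ii)} For every $\psi\in X(I')$,
\begin{equation}\label{Quadrilinear}
  \norm{W_{I'}[\psi]}_{\cP(I)}\lesssim
  (\abs{I}\abs{I'})^{1/2}\norm{\psi}_{X(I')}^2 .
\end{equation}

\emph{(iii)} If $I'$ precedes $I$, and $\psi\in C(I';L^2)$ has conserved
current and charge $Q$, then
\begin{equation}\label{Past}
  \norm{W_{I'}[\psi]}_{\cP(I)}\lesssim(\abs{I}\abs{I'})^{1/2}Q .
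\end{equation}
\end{theorem}

By polarization, (ii) shows that $\psi\mapsto W_{I'}[\psi]$ comes from a
real bilinear map of norm $O((\abs{I}\abs{I'})^{1/2})$. In particular it
is $C^\infty$.

The next result is not needed to continue the spinor. It serves to keep
the field in the data space.

\begin{theorem}\label{EM}
Let $d\in\cD$ and $\psi\in X([0,T])$, and define $A$ by \eqref{Aformula}.
Then $(d,\psi)\mapsto(\E^{\df},B)$ is a continuous polynomial map into
$C([0,T];\cH)$. If $\psi$ has conserved current and charge $Q$, then
\begin{equation}\label{Growth}
  \norm{(\E^{\df},B)(t)}_{\cH}\lesssim
  \norm{(\E_0^{\df},B_0)}_{\cH}+\abs{t}^{1/2}Q .
\end{equation}
\end{theorem}

\subsection{Global well-posedness}
From these three results we obtain the main theorem.

\begin{theorem}\label{GWP}
For every $M\in\R$ and $d\in\cD$, MD has a solution
$\psi\in C(\R;L^2)$ with the following properties.
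\begin{enumerate}
\item[(a)] For each $T>0$, $\psi$ belongs to $X([-T,T])$ and is the only
solution in that space.
\item[(b)] The charge is conserved, the Lorenz condition holds,
$(\psi,\E^{\df},B)\in C(\R;\cD)$, and \eqref{Growth} holds for all $t$.
\item[(c)] For each $T>0$, the map $d\mapsto(\psi,\E^{\df},B)$ is
$C^\infty$ from $\cD$ to $C([-T,T];\cD)$.
\item[(d)] If $s\ge0$ and $d\in H^s\times H^{s-1/2}\times H^{s-1/2}$,
then $(\psi,\E^{\df},B)$ is continuous in time with values in that space.
If the data are $C^\infty$ functions, then $\psi$ and $A$ are $C^\infty$
on $\R^{1+2}$.
\end{enumerate}
\end{theorem}

This contains the well-posedness results
\cite[Theorems 2.1, 2.2 and 2.4]{DS}. The iteration space of that paper
is defined by the condition $U(-t)\psi(t)\in B^{1/2}_{2,1}(\R;L^2)$,
restricted to a time interval. It embeds in $X(I)$ by Lemma \ref{Besov}
below, and the right hand side of \eqref{Reduced} is continuous from
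$X(I)$ to $L^1_{\mathrm{loc}}$. Hence the local solution of \cite{DS}
agrees with ours. The auxiliary estimate in \cite[Theorem 2.3]{DS} is
replaced by \eqref{Past} and \eqref{Growth}.

In section \ref{Global} we deduce Theorem \ref{GWP} from the other three
theorems. Section \ref{Prelim} states the linear estimates, whose proofs
are postponed to section \ref{LinearProofs}. Theorem \ref{LWP} is proved
in section \ref{LWPsection}, Theorem \ref{Pot} in sections \ref{Quad} and
\ref{Tri}, and Theorem \ref{EM} in section \ref{Field}.

\section{From local to global solutions}\label{Global}

We prove Theorem \ref{GWP}, assuming Theorems \ref{LWP}--\ref{EM}. Two
facts are immediate from the definition of $X$. Restriction to a
subinterval does not increase the norm, and the norm of a continuous
function on the union of two adjacent intervals is at most a constant
times the sum of the two norms.

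\subsection{Existence and dependence on the data}
Fix $T>0$ and $R\ge1$, and consider data with $\norm{d}_{\cD}<R$. Divide
$[0,T]$ into intervals of equal length $\delta\le1$, and let
$I=[a,a+\delta]$ be one of them. Suppose that we have a solution
$\psi\in X([0,a])$ with conserved current, depending smoothly on $d$; for
$a=0$ this is just $\psi_0$. To continue it over $I$ we must solve
\eqref{Local} with
\begin{equation}\label{Restart}
  f=\psi(a),\qquad V=V^{\hm}+W_{[0,a]}[\psi].
\end{equation}
By \eqref{Trilinear} and \eqref{Past},
\[
  \norm{V}_{\cP(I)}+\abs{I}\norm{f}^2\lesssim
  \delta^{1/2}\bigl(\abs{M}+R^2+T^{1/2}R^2\bigr).
\]
So \eqref{Small} holds for a $\delta$ depending only on $M$, $R$ and $T$.
Theorem \ref{LWP} extends $\psi$ to a solution in $X([0,a+\delta])$ with
conserved current. The extension depends smoothly on $d$, because
$(f,V)$ does, by parts (i) and (ii) of Theorem \ref{Pot}. After
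$T/\delta$ steps we reach time $T$.

\subsection{Uniqueness}
Suppose that two solutions in $X([0,T])$ agree on a maximal interval
$[0,a]$, with $0\le a<T$. On $I=[a,a+\delta]$ both solve \eqref{Local}
with the same $(f,V)$, given by \eqref{Restart}, and
$\norm{V}_{\cP(I)}=O(\delta^{1/2})$ by \eqref{Trilinear} and
\eqref{Quadrilinear}. For small $\delta$, \eqref{Small} holds and both
solutions satisfy $\delta\norm{\psi}_{X(I)}^2\le16\varepsilon$. Hence
they agree on $I$, a contradiction. We thus have a unique solution for
$t\ge0$.

\subsection{Negative times and the gauge condition}
The charge conjugation
\begin{equation}\label{Conj}
  \mathcal C(z_1,z_2)=(\overline{z_2},\overline{z_1})
\end{equation}
is antilinear, commutes with $\al^1$ and $\al^2$, anticommutes with
$\be$, and preserves the current. Therefore
\[
  (\psi(t,x),A(t,x),M)\mapsto(\mathcal C\psi(-t,-x),A(-t,-x),-M)
\]
is a symmetry of MD. It preserves the form \eqref{Adata} of the data and
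the norms of $\cD$ and $X$, so it gives the solution for $t\le0$.

Since the current is conserved, $\partial^\mu A_\mu$ solves the
homogeneous wave equation. Its data are $\nabla\cdot\mathbf a=0$ and
$\abs{\psi_0}^2-\nabla\cdot\E_0=0$, so it vanishes. In view of Theorem
\ref{EM}, we have now proved (a), (b) and (c).

\subsection{Higher regularity}
Let $\Psi\colon\cD\to C([-T,T];\cD)$ be the solution map. The spatial
translations $\tau_y$ form a strongly continuous group of isometries of
$\cD$, and $\Psi(\tau_yd)=\tau_y\Psi(d)$ by uniqueness. Write
$s=k+\sigma$, with $k$ an integer and $0\le\sigma<1$. By Plancherel's
theorem, $d\in\cD$ belongs to $H^s\times H^{s-1/2}\times H^{s-1/2}$ if
and only if $\partial^\gamma d\in\cD$ for $\abs{\gamma}\le k$ and, in
case $\sigma>0$,
\begin{equation}\label{Differences}
  \int_{\abs{y}<1}\frac{e(d,y)^2}{\abs{y}^{2+2\sigma}}\,dy<\infty,
  \qquad\text{where}\quad
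  e(d,y)=\sum_{\abs{\gamma}\le k}
  \norm{(\tau_y-1)\partial^\gamma d}_{\cD}.
\end{equation}
(The low frequencies contribute $O(\abs{y})$ to $e$.) For such $d$ the
map $y\mapsto\tau_yd$ is $C^k$, hence so is $y\mapsto\tau_y\Psi(d)$. Thus
$\partial^\gamma\Psi(d)\in C([-T,T];\cD)$ for $\abs{\gamma}\le k$. By the
chain rule, $\tau_y\partial^\gamma\Psi(d)$ is a smooth, and so locally
Lipschitz, function of the $\tau_y\partial^{\gamma'}d$ with
$\abs{\gamma'}\le k$. For small $y$ we therefore have
\[
  \sup_{\abs{t}\le T}e(\Psi(d)(t),y)\le C_{d,T}\,e(d,y).
\]
The first assertion of (d) follows from \eqref{Differences}, the
continuity in time by dominated convergence.

Suppose next that the data are in $C_c^\infty$. Then $\psi$ is continuous
in $t$ with values in $C^\infty(\R^2)$, and $A^{\hm}$ is smooth. If
$\psi$ is $C^n$ in $t$ with values in $C^\infty(\R^2)$, then so is $A$ by
\eqref{Aformula}, and the Dirac equation shows that $\psi$ is $C^{n+1}$.
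Hence $\psi$ and $A$ are smooth.

Finally, let $d\in\cD$ be $C^\infty$. Then $\mathbf a$ and $\E_0$ are
smooth, since their divergence and curl are. Given $r>0$, take
$\zeta\in C_c^\infty$ equal to $1$ for $\abs{x}<r$, and
$\tilde\psi_0\in C_c^\infty$ equal to $\psi_0$ on an open disc containing
the support of $\zeta$. On that disc, $\mathbf a$ and
$\E_0-\nabla\Delta^{-1}\abs{\tilde\psi_0}^2$ are divergence-free, so they
equal $\nabla^\perp g_1$ and $\nabla^\perp g_2$ with $g_1,g_2$ smooth.
The $C_c^\infty$ data
$(\tilde\psi_0,\nabla^\perp(\zeta g_2),\Delta(\zeta g_1))$ give the same
$(\psi_0,\mathbf a,\E_0)$ as $d$ for $\abs{x}<r$. Construct both
solutions with the same step $\delta$. Since $L$ and $\square$ have
propagation speed one, induction shows that the Picard iterates agree in
the cone $\abs{x}<r-\abs{t}$ at every step. So $\psi$ and $A$ are smooth
in this cone, and $r$ is arbitrary. This completes the proof of Theorem
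\ref{GWP}.

\section{Preliminaries}\label{Prelim}

\subsection{The charge identity}
Let $I=[a,b]$. If $\psi\in C(I;L^2)$ and $L\psi\in L^1(I;L^2)$, then
\begin{equation}\label{Balance}
  \partial_t\rho+\nabla\cdot\J=2\im\ip{L\psi}{\psi},
\end{equation}
in the sense that \eqref{Conserved} holds with
$2\Phi\im\ip{L\psi}{\psi}$ added to the integrand on the right. This is
seen by mollifying $\psi$ in $x$. For bounded $\varphi$, take
$\Phi=\int_{t-x\cdot\omega}^\infty\varphi$, which has values in $[0,1]$.
Passing to general $\varphi$ by monotone convergence, we get
\begin{equation}\label{Flux}
  N_I(\psi)^2\le\norm{\psi(a)}^2+2\int_{S_I}\abs{\ip{L\psi}{\psi}} .
\end{equation}
Also $\Var_I(\psi)\le\norm{L\psi}_{L^1L^2}$, so every such $\psi$ belongs
to $X(I)$. In particular, free waves have conserved current, and
\begin{equation}\label{FreeX}
  \norm{U(t)f}_{X(I)}\le2\norm{f}.
\end{equation}
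The same choice of $\Phi$ shows that
\begin{equation}\label{FluxQ}
  N_I(\psi)^2\le Q\qquad
  \text{if $\psi$ has conserved current and charge $Q$.}
\end{equation}

\subsection{Basic properties of $X(I)$ and $\cP(I)$}
Both $\Var_I$ and $N_I$ are lower semicontinuous on $C(I;L^2)$, the
latter by Fatou's lemma, so $X(I)$ is a Banach space. Taking a constant
weight, we see that
\begin{equation}\label{Bounded}
  \norm{V}_{\cP(I)}\le\abs{I}\norm{V}_{L^\infty}.
\end{equation}
The next three lemmas are proved in section \ref{LinearProofs}.

\begin{lemma}\label{Duhamel}
Let $V\in\cP(I)$ and $\psi\in X(I)$. Then
$V\psi\in L^1_{\mathrm{loc}}(S_I)$, and the problem $L\phi=V\psi$,
$\phi(a)=0$ has a unique solution $\phi=\cG(V\psi)$ in $C(I;L^2)$. It
satisfies
\[
  \norm{\cG(V\psi)}_{X(I)}\lesssim\norm{V}_{\cP(I)}\norm{\psi}_{X(I)} .
\]
If moreover $L\psi=V\psi$, then $\psi$ has conserved current.
\end{lemma}

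The second lemma allows us to test weights on free waves.

\begin{lemma}\label{Transfer}
Let $W$ be a weight on $S_I$ such that
\[
  \int_{S_{I_1}}\ip{W\chi}{\chi}\le\kappa\abs{I_1}^{1/2}\norm{\chi(0)}^2
\]
for all intervals $I_1\subset I$ and all free waves $\chi$. Then
$[W]_I\lesssim\kappa\abs{I}^{1/2}$.
\end{lemma}

The third is used only for the comparison with \cite{DS} in section
\ref{Main}.

\begin{lemma}\label{Besov}
We have $\norm{U(t)u(t)}_{X(I)}\lesssim\norm{u}_{B^{1/2}_{2,1}(\R;L^2)}$.
\end{lemma}

\section{Local well-posedness}\label{LWPsection}

We prove Theorem \ref{LWP}, assuming \eqref{Quadrilinear}. By Lemma
\ref{Duhamel}, the solutions of \eqref{Local} in $X(I)$ are the fixed
points of
\[
  \psi\mapsto U(t-a)f+\cG(V\psi)+\cG(W_I[\psi]\psi).
\]
Let $r=4(\varepsilon/\abs{I})^{1/2}$. The first term has norm less than
$r/2$, by \eqref{FreeX} and \eqref{Small}. The sum of the other two
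vanishes at $\psi=0$. By Lemma \ref{Duhamel} and the polarized form of
\eqref{Quadrilinear}, its Lipschitz constant on the ball
$\norm{\psi}_{X(I)}\le r$ is at most
\[
  C\bigl(\norm{V}_{\cP(I)}+\abs{I}r^2\bigr)\le17C\varepsilon\le\tfrac12,
\]
if $\varepsilon$ is small enough. So we have a contraction of the closed
ball into its interior. The map is a continuous polynomial in $\psi$,
$f$ and the bounded operator $\cG(V\,\cdot)$. By the implicit function
theorem, the fixed point is a $C^\infty$ function of $(f,V)$. Its current
is conserved by Lemma \ref{Duhamel}, since $V+W_I[\psi]\in\cP(I)$.

\section{The quadrilinear estimate}\label{Quad}

In this section we prove \eqref{Quadrilinear} and \eqref{Past}. For
$z,z'\in\C^2$, with currents $(\rho,\J)$ and $(\rho',\J')$, let
\[
  q(z,z')=\rho\rho'-\J\cdot\J' .
\]
This is a nonnegative Hermitian form in each variable separately. Writing
$Y=(t,x)$ and $Y'=(t',x')$, we have to estimate
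\[
  \cI_{I,I'}(\chi,\psi):=\int_{S_I}\ip{W_{I'}[\psi]\chi}{\chi}
  =\int_{S_I}\int_{S_{I'}}K(Y-Y')\,q(\chi(Y),\psi(Y'))\,dY'\,dY .
\]

\subsection{Conserved currents on successive intervals}

\begin{lemma}\label{Cone}
Let $I=[a,b]$ with $a>0$. If $\psi\in C(I;L^2)$ has conserved current and
charge $Q$, then
\[
  \int_{S_I}K(t,x)\Bigl(\rho-\frac xt\cdot\J\Bigr)\,dx\,dt
  \le\frac{3}{2\pi}\Bigl(\frac{\abs{I}}{a}\Bigr)^{1/2}Q .
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ let
$\ell_\lambda=\bigl((t^2-\abs{x}^2)_++\lambda^2\bigr)^{1/2}$ and
\[
  G(\lambda)=\int_a^b\!\!\int_{\abs{x}<t}
  \frac{\rho-\J\cdot x/t}{\ell_\lambda}\,dx\,dt .
\]
The integrand lies between $0$ and $2\rho/\lambda$, so
$G(\lambda)\le2\abs{I}Q/\lambda$. On the other hand, \eqref{Conserved}
with $\Phi=\ell_\lambda/t$ gives
\[
  G(\lambda)=\frac1b\int(\ell_\lambda\rho)(b,x)\,dx
  +\int_{S_I}\frac{\ell_\lambda\rho}{t^2}\,dx\,dt
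  -\frac1a\int(\ell_\lambda\rho)(a,x)\,dx .
\]
If $0<\lambda'<\lambda$, then
$0\le\ell_\lambda-\ell_{\lambda'}\le\lambda$, and hence
\[
  G(\lambda')\le G(\lambda)+\frac{\lambda Q}{a}
  \le\Bigl(\frac{2\abs{I}}{\lambda}+\frac{\lambda}{a}\Bigr)Q .
\]
Take $\lambda=(a\abs{I})^{1/2}$ and let $\lambda'\downarrow0$.
\end{proof}

\begin{lemma}\label{Far}
Suppose that $I'$ precedes $I$, and that $\chi\in C(I;L^2)$ and
$\psi\in C(I';L^2)$ have conserved currents and charges $Q$ and $Q'$.
Then
\[
  \cI_{I,I'}(\chi,\psi)\lesssim(\abs{I}\abs{I'})^{1/2}QQ' .
\]
\end{lemma}

\begin{proof}
For $v,v',w$ in the closed unit disc,
\[
  2w\cdot(v+v')\le2+\tfrac12\abs{v+v'}^2\le3+v\cdot v',
\]
that is, $1-v\cdot v'\le2(1-w\cdot v)+2(1-w\cdot v')$. Let $(\rho,\J)$ be
the current of $\chi$ at $Y$, and $(\rho',\J')$ that of $\psi$ at $Y'$.
Where $K(Y-Y')\ne0$, we obtain from \eqref{Causal} that
\[
  q\le2\rho'(\rho-w\cdot\J)+2\rho(\rho'-w\cdot\J'),
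  \qquad w=\frac{x-x'}{t-t'} .
\]
In the first term we integrate first in $Y$, applying Lemma \ref{Cone} to
$\chi(Y'+\cdot)$. In the second we integrate first in $Y'$, applying it
to $\psi(Y-\cdot)$, whose current is also conserved. With $a=\min I$ and
$b'=\max I'\le a$, this gives
\[
  \cI_{I,I'}(\chi,\psi)\lesssim QQ'\left(
  \int_{I'}\frac{\abs{I}^{1/2}\,dt'}{(a-t')^{1/2}}
  +\int_I\frac{\abs{I'}^{1/2}\,dt}{(t-b')^{1/2}}\right)
  \le4QQ'(\abs{I}\abs{I'})^{1/2}. \qedhere
\]
\end{proof}

Let $\chi$ be a free wave and replace $I$ by an arbitrary subinterval.
Lemma \ref{Transfer} then yields \eqref{Past}.

\subsection{A null form estimate for free waves}
Since $\J\cdot\J'=4\re(z_1\overline{z_2}\,\overline{z_1'}z_2')$,
expanding the squares shows that
\begin{equation}\label{Fierz}
  q(z,z')=\abs{\det(z,z')}^2+\abs{\det(z,\mathcal Cz')}^2,
\end{equation}
with $\mathcal C$ as in \eqref{Conj}. As $\mathcal C$ maps free waves to
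free waves, it suffices to consider the first determinant.

\begin{lemma}\label{Near}
Let $T>0$ and $K_T=e^{-t/T}K$. For free waves $\chi$ and $\psi$,
\[
  \int_{\R^{1+2}}\int_{\R^{1+2}}K_T(Z)
  \abs{\det(\chi(Y+Z),\psi(Y))}^2\,dY\,dZ
  \lesssim T\norm{\chi(0)}^2\norm{\psi(0)}^2 .
\]
\end{lemma}

\begin{proof}
In this proof, the dot product of two vectors in $\R^{1+2}$ is the
Minkowski product. For $\xi,\eta\in\R^2\setminus\{0\}$ put
$\Xi=(\abs{\xi},\xi)$ and $H=(\abs{\eta},\eta)$. Let
$d\mu(\xi)=d\xi/\abs{\xi}$ be the Lorentz invariant measure on the
forward cone, and let
\[
  z(\xi)=\abs{\xi}^{1/2}\bigl(1,(\xi_1+i\xi_2)/\abs{\xi}\bigr).
\]
Then $(\xi\cdot\al)z(\xi)=\abs{\xi}z(\xi)$ and $z(\xi)\perp z(-\xi)$.
Splitting each wave into two orthogonal half waves, we may assume that
\[
  \chi(Y)=\int e^{\pm_1iY\cdot\Xi}F(\xi)z(\xi)\,d\mu(\xi),\qquad
  \psi(Y)=\int e^{\pm_2iY\cdot H}G(\eta)z(\eta)\,d\mu(\eta).
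\]
The norms of $F$ and $G$ in $L^2(d\mu)$ are constant multiples of
$\norm{\chi(0)}$ and $\norm{\psi(0)}$. By Fatou's lemma we may take
$F,G\in C_c(\R^2\setminus\{0\})$. Let $P=\pm_1\Xi\pm_2H$ and
$m=\abs{P\cdot P}^{1/2}$. Then
\begin{equation}\label{Symbol}
  \abs{\det(z(\xi),z(\eta))}^2
  =2(\abs{\xi}\abs{\eta}-\xi\cdot\eta)=m^2 .
\end{equation}

We discard the null set where $m=0$, and parametrize the pairs $(\Xi,H)$
with given $P$. If the signs are equal, there is a Lorentz frame in which
$\Xi+H=(m,0,0)$. In that frame
\[
  \Xi=\tfrac m2(1,\cos\theta,\sin\theta),\quad\theta\in\R/2\pi\mathbb Z,
  \qquad
  \delta(2\abs{\xi}-m)\frac{d\xi}{\abs{\xi}^2}=\frac{d\theta}{m}.
\]
If the signs are opposite, there is a frame in which $\Xi-H=(0,m,0)$.
There $\eta=\xi-(m,0)$, and
\[
  \Xi=\tfrac m2(\cosh\theta,1,\sinh\theta),\quad\theta\in\R,
  \qquad
  \delta(\abs{\xi}-\abs{\eta})\frac{d\xi}{\abs{\xi}\abs{\eta}}
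  =\frac{d\xi_2}{m\abs{\xi}}=\frac{d\theta}{m}.
\]
By Lorentz invariance, we have in both cases
\begin{equation}\label{Measure}
  d\mu(\xi)\,d\mu(\eta)=\frac{d\theta\,dP}{m}.
\end{equation}
Moreover, the Minkowski square of $\Xi(\theta)-\Xi(\theta')$ equals
$m^2\sin^2\frac{\theta-\theta'}{2}$ in the first case and
$m^2\sinh^2\frac{\theta-\theta'}{2}$ in the second. It is therefore at
least $\pi^{-2}m^2\abs{\theta-\theta'}^2$, where $\abs{\theta-\theta'}$
is the distance on the circle or on the line.

We return to the original frame. The space-time Fourier transform of
$K_T\in L^1$ is
\[
  \widetilde{K_T}(\tau,\xi)
  =\int_0^\infty e^{-t/T-it\tau}\,\frac{\sin(t\abs{\xi})}{\abs{\xi}}\,dt
  =\frac{1}{(T^{-1}+i\tau)^2+\abs{\xi}^2}.
\]
The denominator has real part $T^{-2}+\abs{\xi}^2-\tau^2$, so
\begin{equation}\label{Kernel}
  \Bigl\lvert\int K_T(Z)e^{\pm iZ\cdot(\Xi(\theta)-\Xi(\theta'))}\,dZ
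  \Bigr\rvert\lesssim\frac{1}{T^{-2}+m^2\abs{\theta-\theta'}^2}.
\end{equation}
By \eqref{Symbol} and \eqref{Measure},
\[
  \det(\chi(Y+Z),\psi(Y))
  =\int e^{iY\cdot P}\int e^{\pm_1iZ\cdot\Xi(\theta)}h(P,\theta)
  \,d\theta\,dP ,
\]
where $h$ is integrable and $\abs{h}=\abs{F(\xi)G(\eta)}$. Apply
Plancherel's theorem in $Y$, expand the square for fixed $P$, and
integrate in $Z$ using \eqref{Kernel}. This bounds the left side of the
lemma by a constant times
\[
  \iiint\frac{\abs{h(P,\theta)}\abs{h(P,\theta')}}
  {T^{-2}+m^2\abs{\theta-\theta'}^2}\,d\theta\,d\theta'\,dP
  \le\pi T\iint\abs{h(P,\theta)}^2\,\frac{d\theta\,dP}{m}.
\]
Here we used Schur's test and
$\int_\R(T^{-2}+m^2\theta^2)^{-1}d\theta=\pi T/m$. By \eqref{Measure},
the last integral equals $\norm{F}_{L^2(d\mu)}^2\norm{G}_{L^2(d\mu)}^2$.
\end{proof}

\subsection{Proof of \eqref{Quadrilinear}}
We first claim that for free waves, and any two intervals,
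\begin{equation}\label{FreeQuad}
  \cI_{I,I'}(\chi,\psi)\lesssim
  (\abs{I}\abs{I'})^{1/2}\norm{\chi(0)}^2\norm{\psi(0)}^2 .
\end{equation}
If $I'$ precedes $I$, this is Lemma \ref{Far}. If $I$ precedes $I'$, the
left side vanishes. If $I=I'$, it follows from \eqref{Fierz} and Lemma
\ref{Near} with $T=\abs{I}$, since $K\le eK_T$ for $t\le T$. In general,
cutting each interval at the endpoints of the other leaves a bounded
number of pairs of these three kinds.

Now fix a free wave $\chi$ and an interval $I_1\subset I$. We have
$\cI_{I_1,I'}(\chi,\psi)=\int_{S_{I'}}\ip{W^*\psi}{\psi}$ for the weight
\[
  W^*(Y')=\int_{S_{I_1}}K(Y-Y')\,(\rho-\J\cdot\al)(Y)\,dY,
\]
where $(\rho,\J)$ is the current of $\chi$. By \eqref{FreeQuad}, Lemma
\ref{Transfer} applies to $W^*$ on $I'$. Hence, for all $\psi\in X(I')$,
\[
  \int_{S_{I_1}}\ip{W_{I'}[\psi]\chi}{\chi}\lesssim
  \abs{I'}^{1/2}\norm{\psi}_{X(I')}^2\cdot
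  \abs{I_1}^{1/2}\norm{\chi(0)}^2 .
\]
A second application of Lemma \ref{Transfer}, now to $W_{I'}[\psi]$ on
$I$, gives \eqref{Quadrilinear}.

\section{Proof of the trilinear estimate}\label{Tri}

Part (i) of Theorem \ref{Pot} remains. By \eqref{Adata},
\begin{equation}\label{Ahom}
  \A^{\hm}=\re\bigl(e^{-it\abs{D}}\h\bigr)
  -\frac{\sin(t\abs{D})}{\abs{D}}\nabla\Delta^{-1}\abs{\psi_0}^2,
  \qquad
  \h=\mathbf a-i\abs{D}^{-1}\E_0^{\df},
\end{equation}
and $\h$ is divergence-free. We split $\h$ into its parts with
$\abs{\xi}\ge1$ and $\abs{\xi}<1$.

\subsection{High frequencies}
The first part of $\h$ has $H^{1/2}$ norm
$\lesssim\norm{(\E_0^{\df},B_0)}_{\cH}$, so it is covered by the next
lemma.

\begin{lemma}\label{Plane}
Let $\h\in H^{1/2}(\R^2;\C^2)$ be divergence-free, and put
$\mathbf v=\re(e^{-it\abs{D}}\h)$. For every $I$ there is a weight $W$
such that $-W\le\mathbf v\cdot\al\le W$ and, for all $\psi\in X(I)$,
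\[
  \int_{S_I}\ip{W\psi}{\psi}\lesssim
  \abs{I}^{1/2}\norm{\h}_{\dot H^{1/2}}
  \Bigl(\sup_{t\in I}\norm{\psi(t)}^2+N_I(\psi)^2\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\h\ne0$. Write
$\widehat{\h}(r\omega)=g(r\omega)\omega^\perp$. Fourier inversion in
polar coordinates gives
\[
  \mathbf v(t,x)=\int_{\mathbb S^1}c_\omega(t-x\cdot\omega)\,
  \omega^\perp\,d\omega,
  \qquad
  c_\omega(p)=\frac{1}{4\pi^2}\re\int_0^\infty e^{-irp}g(r\omega)\,r\,dr ,
\]
and by Plancherel's theorem on the line,
$\int\norm{c_\omega}_{L^2(\R)}^2\,d\omega
\lesssim\norm{\h}_{\dot H^{1/2}}^2$. These formulas are clear if $g$ has
compact support. They extend to all $\h$ by density, since both sides of
the first are continuous from $H^{1/2}$ to $L^2_{\mathrm{loc}}$.

By \eqref{Causal}, the current of any spinor satisfies
\[
  (\omega^\perp\cdot\J)^2\le\rho^2-(\omega\cdot\J)^2
  \le2\rho(\rho-\omega\cdot\J).
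\]
Hence
$\abs{c\,\omega^\perp\cdot\J}
\le\lambda\rho+\lambda^{-1}c^2(\rho-\omega\cdot\J)$ for $c\in\R$ and
$\lambda>0$, which means that $\pm\mathbf v\cdot\al\le W$ for
\[
  W=2\pi\lambda+\frac1\lambda\int_{\mathbb S^1}
  c_\omega(t-x\cdot\omega)^2\,(1-\omega\cdot\al)\,d\omega .
\]
By the definition of $N_I$,
\[
  \int_{S_I}\ip{W\psi}{\psi}\lesssim
  \lambda\abs{I}\sup_{t\in I}\norm{\psi(t)}^2
  +\lambda^{-1}\norm{\h}_{\dot H^{1/2}}^2N_I(\psi)^2 .
\]
Choose $\lambda=\abs{I}^{-1/2}\norm{\h}_{\dot H^{1/2}}$.
\end{proof}

\subsection{The bounded terms}
All the other terms of $V^{\hm}$ are handled by \eqref{Bounded}. This is
clear for $M\be$. For the low frequencies, Cauchy-Schwarz on each dyadic
annulus gives
\[
  \norm{\widehat{\h}}_{L^1(\abs{\xi}<1)}
  \lesssim\norm{(\E_0^{\df},B_0)}_{\cH},
\]
and this bounds their contribution to \eqref{Ahom} in $L^\infty$. The
last term of \eqref{Ahom} is odd in $t$. For $t>0$ it is, up to sign, the
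convolution of $\abs{\psi_0}^2$ with $\nabla\Delta^{-1}K(t)$. Since
$K(t)$ is radial, Gauss's law gives
\[
  \abs{\nabla\Delta^{-1}K(t)(x)}
  =\frac{1}{2\pi\abs{x}}\int_{\abs{y}<\abs{x}}K(t,y)\,dy
  =\frac{t-(t^2-\abs{x}^2)_+^{1/2}}{2\pi\abs{x}}\le\frac1{2\pi}.
\]
So that term is bounded by $\norm{\psi_0}^2/2\pi$. This proves
\eqref{Trilinear}. Each term is constant, bounded linear or bounded
quadratic in $d$, so the proof of Theorem \ref{Pot} is complete.

\section{Estimates for the electromagnetic field}\label{Field}

Theorem \ref{EM} follows from Lemma \ref{Plane} by duality. We have
$\E^{\df}=-\partial_t\A^{\df}$ and $B=\curl\A^{\df}$, so \eqref{Aformula}
gives
\begin{align*}
  \E^{\df}(t)&=\cos(t\abs{D})\E_0^{\df}+\abs{D}\sin(t\abs{D})\mathbf a
  -\re\bigl(e^{-it\abs{D}}\mathbf w(t)\bigr),\\
  B(t)&=\cos(t\abs{D})B_0
  -\frac{\sin(t\abs{D})}{\abs{D}}\curl\E_0^{\df}
  -\abs{D}^{-1}\curl\im\bigl(e^{-it\abs{D}}\mathbf w(t)\bigr),
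\end{align*}
where
\[
  \mathbf w(t)=\int_0^te^{is\abs{D}}\J^{\df}(s)\,ds .
\]
The Fourier transform of $\mathbf w(t)$ is a bounded function, since
$\J\in C([0,T];L^1)$.

The terms involving the data are bounded Fourier multipliers applied to
$(\E_0^{\df},B_0)$. They are continuous in $t$ with values in $\cH$, and
have norm $\lesssim\norm{(\E_0^{\df},B_0)}_{\cH}$. To estimate
$\mathbf w$, let $I=[t_1,t_2]\subset[0,T]$, and let $\h$ be
divergence-free with $\widehat{\h}\in C_c^\infty(\R^2\setminus\{0\})$.
With $\mathbf v$ and $W$ as in Lemma \ref{Plane},
\[
  \re\int(\mathbf w(t_2)-\mathbf w(t_1))\cdot\overline{\h}\,dx
  =\int_{S_I}\J\cdot\mathbf v\le\int_{S_I}\ip{W\psi}{\psi}.
\]
Taking the supremum over $\norm{\h}_{\dot H^{1/2}}\le1$, we get
\[
  \norm{\mathbf w(t_2)-\mathbf w(t_1)}_{\dot H^{-1/2}}\lesssim
  \abs{I}^{1/2}\Bigl(\sup_{t\in I}\norm{\psi(t)}^2+N_I(\psi)^2\Bigr).
\]
Thus $\psi\mapsto\mathbf w$ is a bounded quadratic map from $X([0,T])$ to
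$C([0,T];\dot H^{-1/2})$. If the current is conserved, then
$\norm{\mathbf w(t)}_{\dot H^{-1/2}}\lesssim t^{1/2}Q$ by \eqref{FluxQ}.
Since the norm of $\dot H^{-1/2}$ dominates that of $\cH$, Theorem
\ref{EM} follows.

\section{Proof of the linear estimates}\label{LinearProofs}

\subsection{Proof of Lemma \ref{Duhamel}}
Uniqueness holds because a solution of $L\phi=0$ in $C(I;L^2)$ is a free
wave. Choose a weight $W$ with $-W\le V\le W$ and $[W]_I<\infty$. Writing
$2V=(W+V)-(W-V)$ and using Cauchy-Schwarz, we find
\[
  \abs{\ip{Vz}{z'}}\le\abs{W^{1/2}z}\abs{W^{1/2}z'}.
\]
So for any measurable $\Omega\subset S_I$ and any $\chi\in X(I)$,
\begin{equation}\label{Holder}
  \int_\Omega\abs{\ip{V\psi}{\chi}}\le\nu(\Omega)^{1/2}\norm{\chi}_{X(I)},
  \qquad
  \nu(\Omega):=[W]_I\int_\Omega\ip{W\psi}{\psi}.
\end{equation}
Here $\nu$ is a finite measure, of mass at most
$[W]_I^2\norm{\psi}_{X(I)}^2$. Taking for $\chi$ a time independent
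function in $C_c^\infty(\R^2;\C^2)$, we see that $V\psi$ is locally
integrable.

Suppose that $V$ is bounded on $\Omega$, and let
\[
  \phi_\Omega(t)=-i\int_a^tU(t-s)(\mathbf 1_\Omega V\psi)(s)\,ds .
\]
Then $L\phi_\Omega=\mathbf 1_\Omega V\psi\in L^1L^2$, so
$\phi_\Omega\in X(I)$. Testing against free waves, we obtain from
\eqref{Holder} and \eqref{FreeX} that
\[
  \norm{U(-t_2)\phi_\Omega(t_2)-U(-t_1)\phi_\Omega(t_1)}^2
  \le4\nu(\Omega\cap S_{[t_1,t_2]}).
\]
The right side is additive over a partition. Hence
$\sup_t\norm{\phi_\Omega(t)}$ and $\Var_I(\phi_\Omega)$ are at most
$2\nu(\Omega)^{1/2}$. By \eqref{Flux} and \eqref{Holder}, we also have
$N_I(\phi_\Omega)^2\le2\nu(\Omega)^{1/2}\norm{\phi_\Omega}_{X(I)}$.
Altogether,
\begin{equation}\label{Piece}
  \norm{\phi_\Omega}_{X(I)}\lesssim\nu(\Omega)^{1/2}.
\end{equation}
Let $\Omega_n=\{\abs{V}\le n\}$. Applied to
$\Omega_{n'}\setminus\Omega_n$, \eqref{Piece} shows that
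$\phi_{\Omega_n}$ is a Cauchy sequence in $X(I)$. The limit solves
$L\phi=V\psi$, $\phi(a)=0$, and has norm
$\lesssim[W]_I\norm{\psi}_{X(I)}$. Taking the infimum over $W$ gives the
estimate.

If $L\psi=V\psi$, then $\psi_n=U(t-a)\psi(a)+\phi_{\Omega_n}$ converges
to $\psi$ in $X(I)$. Since $V$ is Hermitian, the right side of
\eqref{Balance} for $\psi_n$ is
\[
  2\cdot\mathbf 1_{\Omega_n}\im\ip{V\psi}{\psi_n}
  =2\cdot\mathbf 1_{\Omega_n}\im\ip{V\psi}{\psi_n-\psi}.
\]
This tends to zero in $L^1(S_I)$ by \eqref{Holder}, so \eqref{Conserved}
holds for $\psi$.

\subsection{Proof of Lemma \ref{Transfer}}
Let $\psi\in X(I)$ and $u(t)=U(-t)\psi(t)$. Divide $I$ into $2^k$ equal
intervals $[t_l,t_{l+1})$, $0\le l<2^k$, and put $\psi_k(t)=U(t)u(t_l)$
on the $l$-th of them. For $k\ge1$, the difference $\psi_k-\psi_{k-1}$
vanishes on that interval if $l$ is even. If $l$ is odd, it equals the
free wave $U(t)(u(t_l)-u(t_{l-1}))$. By hypothesis,
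\[
  \norm{W^{1/2}(\psi_k-\psi_{k-1})}_{L^2(S_I)}^2
  \le\kappa(2^{-k}\abs{I})^{1/2}\Var_I(\psi)^2 .
\]
For $k=0$ we have
$\norm{W^{1/2}\psi_k}_{L^2(S_I)}^2
\le\kappa\abs{I}^{1/2}\norm{\psi(a)}^2$. Summing a geometric series, we
get
\[
  \norm{W^{1/2}\psi_k}_{L^2(S_I)}^2
  \lesssim\kappa\abs{I}^{1/2}\norm{\psi}_{X(I)}^2
\]
for all $k$. Since $u$ is continuous, $\psi_k\to\psi$ in $L^2(S_I)$, and
Fatou's lemma finishes the proof.

\subsection{Proof of Lemma \ref{Besov}}
Let $u\in H^1(\R;L^2)$, $\psi(t)=U(t)u(t)$ and $\lambda>0$. Put
\[
  g(t)=\lambda\norm{u(t)}^2+\lambda^{-1}\norm{u'(t)}^2
  \ge2\norm{u(t)}\norm{u'(t)} .
\]
If $t_2-t_1\le1/\lambda$, then
$\norm{u(t_2)-u(t_1)}^2\le\int_{t_1}^{t_2}g$ by Cauchy-Schwarz. If
$t_2-t_1>1/\lambda$, then comparing $\norm{u}^2$ with its average gives
$\sup_{[t_1,t_2]}\norm{u}^2\le2\int_{t_1}^{t_2}g$. So
$\sup_t\norm{\psi(t)}^2$ and $\Var_I(\psi)^2$ are $O(\int_\R g)$. The
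same holds for $N_I(\psi)^2$ by \eqref{Flux}, since
$\norm{L\psi(t)}=\norm{u'(t)}$. If $u$ has time frequencies
$\abs{\tau}\lesssim\lambda$, it follows that
$\norm{\psi}_{X(I)}\lesssim\lambda^{1/2}\norm{u}_{L^2(\R;L^2)}$. Summing
over the dyadic pieces of a general $u$ proves the lemma.

\end{document}
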